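\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\mob}{\mathrm{m}}

\title[$\ell^2$ restriction modulo $N$]{A Short Proof of the $\ell^2$ Fourier
Restriction Theorem over Rings of Integers Modulo $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The abstract $\ell^2$ restriction theorem of Hickman and Wright over the
integers modulo $N$ is deduced in a few lines from M\"obius inversion and the
Riesz--Thorin theorem. The $\varepsilon$-loss in the constant is replaced by the
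number of divisors of $N$, and the sharp range of exponents for the paraboloid
follows for all moduli, odd or even.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{HW} Hickman and Wright developed a theory of Fourier restriction over
the rings $\Z/N\Z$, taking as their starting point the finite field theory of
Mockenhaupt and Tao \cite{MT}. The $\ell^2$ part of their work addresses the
following question.

\begin{problem}
Suppose a set of frequencies $\Sigma \subseteq [\Z/N\Z]^n$ is given for each
modulus $N$. For which $1 \leq r \leq \infty$ does the estimate
\begin{equation}\label{restriction}
\Big(\frac{1}{|\Sigma|}\sum_{\xi \in \Sigma} |\hat{F}(\xi)|^2\Big)^{1/2}
\leq C_{\varepsilon} N^{\varepsilon} \|F\|_{\ell^r([\Z/N\Z]^n)}
\end{equation}
hold for every $\varepsilon > 0$, with $C_\varepsilon$ independent of $N$ and $F$?
\end{problem}

The main theorem on this problem, \cite[Theorem 6.1]{HW}, gives a range of $r$ in
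terms of the dimension and the Fourier decay of $\Sigma$. It is the counterpart
of euclidean results of Mockenhaupt \cite{Mo}, Mitsis \cite{Mi} and Bak and
Seeger \cite{BS}. Its principal application concerns the paraboloid
\begin{equation}\label{paraboloid}
\Sigma := \big\{(\omega, \omega \cdot \omega) : \omega \in [\Z/N\Z]^{n-1}\big\},
\qquad n \geq 2.
\end{equation}

\begin{theorem}[Hickman--Wright]\label{Tomas}
For the paraboloid, the exponents admissible in \eqref{restriction} are exactly
those satisfying $1 \leq r \leq 2(n+1)/(n+3)$.
\end{theorem}

The scales of $\Z/N\Z$ are the divisors of $N$, and these are only partially
ordered by divisibility. In \cite{HW} a nested family of balls is manufactured by
taking unions of subgroups. The Fourier transforms of these unions are then
estimated pointwise, through a prime-by-prime analysis of exponential sums which
occupies several pages \cite[\S 6.2]{HW}. The resulting bound is the input for a
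restriction theorem on locally compact abelian groups, proved in the companion
paper \cite{HW2}. The part of that paper which is needed combines a second,
dyadic, decomposition in frequency with a restricted weak-type argument of
Carbery.

Here it is shown that the scales need not be ordered at all. The kernel of the
problem is cut into one piece for each divisor of $N$. By M\"obius inversion, the
Fourier transform of each piece is an explicit signed sum of the very quantities
which the dimension hypothesis controls. Since $N$ has few divisors, the pieces
can then be added using the triangle inequality. Both theorems of \cite{HW}
mentioned above are obtained in full, endpoint included, and no result from
\cite{HW} or \cite{HW2} is used.

The ingredients are classical. The scheme of splitting the kernel and
interpolating on each piece is due to Tomas \cite{To}, and for prime $N$ the
proof below is essentially that of \cite[\S 6]{MT}. Running the Tomas argument
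with points sorted by denominator, so that Ramanujan sums and the divisor bound
appear, goes back to Bourgain \cite{Bo}. The sets along which the kernel is cut
already occur in \cite[\S 6.2]{HW}, and the identity \eqref{multiplier} below is
a version of the standard formula for Ramanujan's sum \cite[Theorem 271]{HaWr}.
The contribution of this note is to apply that formula directly to the kernel,
which makes the nested balls and the theory built upon them unnecessary. For
squarefree $N$ and $n=2$, a larger range of $r$ has been obtained by
Kingsbury-Neuschotz \cite{KN}, using additive energy.

Notation is fixed in \S\ref{setup section} and the proofs are given in
\S\ref{restriction section}.

\section{The basic setup}\label{setup section}

The conventions of \cite{HW} are retained. The group $[\Z/N\Z]^n$ carries
counting measure, which defines the norms $\|\cdot\|_r$, the inner product and
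convolution. Its dual $[\Z/N\Z]^n_*$ is identified with $[\Z/N\Z]^n$ through the
character $e_N(t) := e^{2\pi i t/N}$. For a function $F$ on the group and a
probability measure $\mu$ on the dual, let
\[
\hat{F}(\xi) := \sum_{x} F(x) e_N(-x \cdot \xi)
\qquad \textrm{and} \qquad
\check{\mu}(x) := \int e_N(x \cdot \xi)\,\ud\mu(\xi).
\]
Expanding the square gives
\begin{equation}\label{TT*}
\int |\hat{F}|^2 \,\ud\mu = \langle F \ast \check{\mu}, F \rangle.
\end{equation}

The size of an element $x$ is $\|x\| := N/\gcd(x_1, \dots, x_n, N)$, which is
simply its order in the group. For $d \mid N$ the subgroup
\[
\cB_d := \{x : \|x\| \textrm{ divides } d\} = \{x : dx = 0\}
\]
consists of the $d^n$ vectors whose components are all multiples of $N/d$; the
same notation is used in the dual. By orthogonality of characters,
\begin{equation}\label{orthogonality}
\sum_{x \in \cB_d} e_N(x \cdot \xi) = d^n \chi_{\cB_{N/d}}(\xi).
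\end{equation}

Three textbook facts are required.
\begin{enumerate}[i)]
\item \emph{The divisor bound} \cite[Theorem 315]{HaWr}. The number $\tau(N)$ of
divisors of $N$ satisfies $\tau(N) \leq C_\varepsilon N^\varepsilon$ for all
$\varepsilon > 0$.
\item \emph{M\"obius inversion} \cite[Theorem 266]{HaWr}. If
$g(k) = \sum_{d \mid k} f(d)$ for all $k \mid N$, then
$f(d) = \sum_{k \mid d} \mob(d/k) g(k)$ for all $d \mid N$. Here $\mob$ is the
M\"obius function, which takes values in $\{-1,0,1\}$.
\item \emph{The Riesz--Thorin theorem} \cite[Chapter V, Theorem 1.3]{SW}, in the
following special case. Convolution with $K$ maps $\ell^2 \to \ell^2$ with norm
$\|\hat{K}\|_\infty$ and $\ell^1 \to \ell^\infty$ with norm $\|K\|_\infty$.
Hence, for $0 \leq \theta \leq 1$ and $1/r = (1+\theta)/2$,
\begin{equation}\label{Riesz}
\|F \ast K\|_{r'} \leq \|\hat{K}\|_\infty^{1-\theta}\|K\|_\infty^{\theta}\|F\|_r.
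\end{equation}
\end{enumerate}

The necessity of the range in Theorem \ref{Tomas} comes from the Knapp example of
\cite[\S 2]{HW}, a special case of which suffices.

\begin{example}\label{Knapp}
Let $\Sigma$ be the paraboloid, let $N = d^2$ and let $F$ be the characteristic
function of the set of $x$ for which $d$ divides $x_1, \dots, x_{n-1}$. This set
has $d^{n+1}$ elements. If $d$ divides every component of $\omega$, then
$x \cdot (\omega, \omega\cdot\omega) = 0$ on the support of $F$. Thus
$\hat{F} = d^{n+1}$ on a proportion at least $d^{-(n-1)}$ of $\Sigma$, and
\eqref{restriction} implies that
\[
d^{(n+3)/2} \leq C_\varepsilon d^{2\varepsilon} d^{(n+1)/r}.
\]
Letting $d \to \infty$ (through odd values, if desired) and then
$\varepsilon \to 0$, one obtains $r \leq 2(n+1)/(n+3)$.
\end{example}

\section{$\ell^2$ restriction in $\Z/N\Z$}\label{restriction section}

\subsection{The abstract restriction theorem}

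Fix $0 < a < n$ and $b, A, B > 0$. A probability measure $\mu$ on $[\Z/N\Z]^n_*$
is subjected to a dimension hypothesis and a decay hypothesis:
\begin{align}
\mu(\xi + \cB_{N/d}) &\leq A d^{-a}
&&\textrm{for all $\xi \in [\Z/N\Z]^n_*$ and $d \mid N$;} \tag{R}\label{R}\\
|\check{\mu}(x)| &\leq B\|x\|^{-b/2}
&&\textrm{for all $x \in [\Z/N\Z]^n$.} \tag{F}\label{F}
\end{align}

\begin{theorem}\label{main}
If $\mu$ satisfies \eqref{R} and \eqref{F}, then
\begin{equation}\label{main estimate}
\|\hat{F}\|_{L^2(\mu)} \leq
\tau(N)\, A^{b/(4(n-a)+2b)} B^{(n-a)/(2(n-a)+b)} \|F\|_r
\end{equation}
for all $F \colon [\Z/N\Z]^n \to \C$ and all
\[
1 \leq r \leq r_0 := \frac{4(n-a)+2b}{4(n-a)+b}.
\]
\end{theorem}

In \cite{HW} the hypotheses are phrased in terms of the sets
\[
B_\rho(0) := \bigcup_{d \mid N;\, d \leq \rho} \cB_d
\qquad \textrm{and} \qquad
\widehat{B}_\rho(\xi) := \xi + \bigcup_{d \mid N;\, d \geq 1/\rho} \cB_{N/d}.
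\]
That formulation is contained in Theorem \ref{main}.

\begin{corollary}[{\cite[Theorem 6.1]{HW}}]\label{original}
Let $\mu$ be the normalised counting measure on a set
$\Sigma \subseteq [\Z/N\Z]^n_*$. Suppose that for every $\rho > 0$ one has
\[
\mu(\widehat{B}_\rho(\xi)) \leq A\rho^a \ \textrm{ for all $\xi$}
\qquad \textrm{and} \qquad
|\check{\mu}(x)| \leq B\rho^{-b/2} \ \textrm{ for all $x \notin B_\rho(0)$.}
\]
Then for every $\varepsilon > 0$ and $1 \leq r \leq r_0$ the estimate
\eqref{main estimate} holds with $C_\varepsilon N^\varepsilon$ in place of
$\tau(N)$.
\end{corollary}

\begin{proof}
The inclusion $\xi + \cB_{N/d} \subseteq \widehat{B}_{1/d}(\xi)$ gives \eqref{R}.
Since $x \notin B_\rho(0)$ whenever $\rho < \|x\|$, letting $\rho$ increase to
$\|x\|$ gives \eqref{F}. Now apply Theorem \ref{main} and the divisor bound.
\end{proof}

To prove Theorem \ref{main}, sort the points of the group by their order. That
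is, write
\[
\check{\mu} = \sum_{d \mid N} K_d
\qquad \textrm{where} \qquad
K_d := \check{\mu}\cdot\chi_{\{x \,:\, \|x\| = d\}}.
\]
Hypothesis \eqref{F} says precisely that $\|K_d\|_\infty \leq Bd^{-b/2}$.
Hypothesis \eqref{R} controls the Fourier transform of $K_d$.

\begin{proposition}\label{key}
If $\mu$ satisfies \eqref{R}, then $\|\hat{K}_d\|_\infty \leq \tau(N) A d^{n-a}$
for all $d \mid N$.
\end{proposition}

The proposition is proved in the next subsection.

\begin{proof}[Proof (of Theorem \ref{main})]
Let $\theta := 2(n-a)/(2(n-a)+b)$, so that
\[
(1-\theta)(n-a) = \theta b/2 \qquad \textrm{and} \qquad 1/r_0 = (1+\theta)/2.
\]
When the two bounds for $K_d$ are inserted into \eqref{Riesz}, the powers of $d$
cancel:
\[
\|F \ast K_d\|_{r_0'}
\leq \big(\tau(N) A d^{n-a}\big)^{1-\theta}\big(Bd^{-b/2}\big)^{\theta}\|F\|_{r_0}
\leq \tau(N) A^{1-\theta}B^{\theta}\|F\|_{r_0}.
\]
There are $\tau(N)$ values of $d$, and so \eqref{TT*} and H\"older's inequality
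yield
\[
\int |\hat{F}|^2\,\ud\mu = \sum_{d \mid N} \langle F \ast K_d, F \rangle
\leq \tau(N)^2 A^{1-\theta}B^{\theta}\|F\|_{r_0}^2.
\]
Taking square roots gives \eqref{main estimate} for $r = r_0$. The remaining
cases follow because $\|F\|_{r_0} \leq \|F\|_r$ for $r \leq r_0$.
\end{proof}

\subsection{The proof of Proposition \ref{key}}

\begin{proof}[Proof (of Proposition \ref{key})]
Fix $\xi$. For each $k \mid N$ one has
$\sum_{d \mid k} K_d = \check{\mu}\cdot\chi_{\cB_k}$ and therefore, by
\eqref{orthogonality},
\[
\sum_{d \mid k} \hat{K}_d(\xi)
= \int \sum_{x \in \cB_k} e_N\big(x \cdot (\eta - \xi)\big)\,\ud\mu(\eta)
= k^n \mu(\xi + \cB_{N/k}).
\]
M\"obius inversion turns this into
\begin{equation}\label{multiplier}
\hat{K}_d(\xi) = \sum_{k \mid d} \mob(d/k)\, k^n \mu(\xi + \cB_{N/k}).
\end{equation}
The sum has at most $\tau(N)$ terms and, by \eqref{R}, each has modulus at most
$Ak^{n-a} \leq Ad^{n-a}$.
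\end{proof}

\subsection{The paraboloid: the proof of Theorem \ref{Tomas}}

In view of Example \ref{Knapp} and the divisor bound, Theorem \ref{Tomas} is a
consequence of the following estimate. In contrast with \cite[\S 6.3]{HW}, the
modulus is not required to be odd.

\begin{theorem}\label{explicit Tomas}
Let $\mu$ be the normalised counting measure on the paraboloid
\eqref{paraboloid}. For all $N \in \N$ and $1 \leq r \leq 2(n+1)/(n+3)$,
\[
\|\hat{F}\|_{L^2(\mu)} \leq \sqrt{2}\,\tau(N)\|F\|_r.
\]
\end{theorem}

\begin{proof}
If $(\omega, \omega\cdot\omega) \in \xi + \cB_{N/d}$, then $\omega$ is determined
modulo $d$. Thus \eqref{R} holds with $A = 1$ and $a = n-1$.

Turning to \eqref{F}, write $\check{\mu}(x) = \prod_{j=1}^{n-1} G(x_j, x_n)$ where
\[
G(u,v) := \frac{1}{N}\sum_{t \in \Z/N\Z} e_N(ut + vt^2),
\]
and let $d := N/\gcd(x_n,N)$ be the order of $x_n$. The substitution
$t \mapsto t + d$ shows that $G(x_j,x_n) = e_N(dx_j)G(x_j,x_n)$. Hence
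$\check{\mu}(x)$ vanishes unless $dx = 0$, in which case $\|x\| = d$. Moreover, by
the usual differencing,
\[
|G(u,x_n)|^2
= \frac{1}{N^2}\sum_{h} e_N(uh + x_nh^2)\sum_{t} e_N(2x_nht)
\leq \frac{\gcd(2x_n,N)}{N} \leq \frac{2}{d}.
\]
Thus \eqref{F} holds with $B = 2^{(n-1)/2}$ and $b = n-1$. For these parameters
$r_0 = 2(n+1)/(n+3)$, and the constant in \eqref{main estimate} is
$\tau(N)B^{1/(n+1)} \leq \sqrt{2}\,\tau(N)$.
\end{proof}

\subsection{Remarks}

None of the following is needed for the proofs above.

\begin{enumerate}[i)]
\item The Riesz--Thorin theorem can be avoided at the cost of a logarithm, which
is harmless in Corollary \ref{original} and Theorem \ref{Tomas}. Let $M$ denote
the constant in \eqref{main estimate}. If $|F| \leq \chi_E$, then
\[
|\langle F \ast K_d, F\rangle|
\leq \min\big\{\|\hat{K}_d\|_\infty|E|,\ \|K_d\|_\infty|E|^2\big\}
\leq \tau(N)A^{1-\theta}B^\theta|E|^{1+\theta},
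\]
and so $\|\hat{F}\|_{L^2(\mu)} \leq M|E|^{1/r_0}$; compare Carbery's argument in
\cite[\S 3]{HW2}. Given any $F$ with $\|F\|_{r_0} = 1$, list the points of the
group in decreasing order of $|F|$ and let $E_k$ consist of those whose rank lies
in $[2^k, 2^{k+1})$. Then $|E_k| \leq 2^k$ and $|F| \leq 2^{-k/r_0}$ on $E_k$.
Summing over $k$ gives $\|\hat{F}\|_{L^2(\mu)} \leq (1 + n\log_2 N)M$.

\item For the paraboloid even M\"obius inversion is unnecessary. As seen above,
$K_d$ is then the restriction of $\check{\mu}$ to the set where $x_n$ has order
$d$. Summing first in $x_1, \dots, x_{n-1}$, one finds that
\[
\hat{K}_d(\xi) = \sum_{x_n \textrm{ of order } d}
e_N\big(x_n(\xi_1^2 + \dots + \xi_{n-1}^2 - \xi_n)\big).
\]
This sum has at most $d$ terms, so $\|\hat{K}_d\|_\infty \leq d$. Using this in
place of Proposition \ref{key} lowers the constant in Theorem
\ref{explicit Tomas} to $(2\tau(N))^{1/2}$.

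\item For general $N$ some growth of the constant at $r = r_0$ is unavoidable,
already for the paraboloid \cite[\S 2]{HW}. When $N = p^\alpha$ is an odd prime
power, it is shown in \cite{HW2} that the paraboloid satisfies the endpoint
estimate with a constant independent of $p$ and $\alpha$. That separate result is
not recovered here, since $\tau(p^\alpha) = \alpha + 1$.
\end{enumerate}

\end{document}
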